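# Full and constant-rank paratangent bundles, and the Bierstone–Milman–Pawłucki conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Izumi gave a Vandermonde condition under which one Glaeser step produces the full higher-order paratangent space of a closed set. He deduced the Bierstone–Milman–Pawłucki conjecture for nondegenerate self-similar sets. We replace his condition by a necessary and sufficient one, with the optimal number of points, and we characterize the sets whose paratangent bundle is full everywhere. We then show that constant rank, rather than fullness, is what the extension problem needs. The conjecture therefore holds, with two points, on an open dense subset of every closed set and on every attractor of a smooth invertible iterated function system. Finally, we show that the conjecture is false in general, for any number of points, even on real algebraic curves.

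## 1. Introduction

### 1.1 Definitions

Let $X\subset\mathbb R^n$ be closed and let $d,N\ge1$. Let $\mathcal P=\mathcal P_d$ be the space of polynomials of degree at most $d$. Write $J_aF\in\mathcal P$ for the Taylor polynomial of $F$ at $a$, and $\delta_a\in\mathcal P^*$ for evaluation at $a$. We give $\mathcal P$ the Euclidean coefficient norm $|\cdot|$, and $\mathcal P^*$ the dual norm.

A *bundle* $B$ is a family of linear subspaces $B_a\subset\mathcal P^*$, $a\in X$. An *$N$-sequence in $B$ at $a$* consists of points $a_0,\dots,a_N\in X$ and functionals $\xi_i\in B_{a_i}$, all depending on an index $k\to\infty$. We require that $a_i\to a$, that $\xi_0+\dots+\xi_N$ converges, and that
$$|a_i-a_0|^{d-|\alpha|}\,\bigl|\xi_i((x-a_i)^\alpha)\bigr|\le C\qquad(1\le i\le N,\ |\alpha|\le d)\tag{1}$$
with $C$ independent of $k$. The limit of the sums is the *limit* of the sequence.

Put $E_{0,a}=\mathbb R\delta_a$. Let $E_{j+1,a}$ be the span of the limits of all $N$-sequences in $E_j$ at $a$; this is one *Glaeser step*. The bundles $E_j$ increase and stabilize [BMP1, Lemma 3.3]. The final one is the *paratangent bundle* $\tau_N^d(X)$. A fibre is *full* if it equals $\mathcal P^*$.

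Given $f:X\to\mathbb R$, perform the same construction in $\mathcal P^*\times\mathbb R$, starting from $\mathbb R(\delta_a,f(a))$ and imposing (1) on the first components. The result is $\nabla_N^df$. The *paratangent criterion* is:

$$(*_N^d)\qquad \nabla_N^df\text{ is the graph of a function }\tau_N^d(X)\to\mathbb R.$$

**Conjecture** ([BMP1], in the form stated in [I, Conjecture 3.2]). For every closed $X$ there is an $N$ such that $f$ extends to a $C^d$ function if and only if $(*_N^d)$ holds.

We also use the *Zariski paratangent bundle* of [BMP1]:
$$T_a^d(X)=\{J_aF: F\in C^d(\mathbb R^n),\ F|_X=0\}^\perp .$$
By a cutoff, it is enough that $F$ be defined, and vanish on $X$, near $a$.

### 1.2 Previous results

Whitney [W2] solved the extension problem for $n=1$. Glaeser [G] solved it for $d=1$, which gives the conjecture in that case.

Bierstone, Milman and Pawłucki [BMP1] proved that the criterion is necessary. They proved it sufficient when $X$ is the closure of its interior in a $C^d$ submanifold. They conjectured sufficiency at least for tame sets, and showed for compact subanalytic $X$ that the criterion of some order $q_X(d)\ge d$ implies $C^d$ extendability.

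Izumi's main theorem, after rescaling his nodes, is the following.

**Theorem** ([I, Theorem 4.1]). *Suppose that:*

**(V)** *$X\supset b_k+r_kS_k$, where $b_k\to a$ and $0<r_k\to0$. Each $S_k$ consists of $\dim\mathcal P$ points of the closed unit ball and contains $0$, and $|\det(y^\alpha)_{y\in S_k,\,|\alpha|\le d}|\ge c>0$.*

*Then $\tau^d_{N,a}(X)$ is full for $N=\binom{n+d}{n}-1$.*

His proof shows that $E_{1,a}$ is already full. He deduced the conjecture for self-similar sets lying in no algebraic hypersurface of degree at most $d$. A. and Yu. Brudnyi later studied traces on *weak Markov sets*, which are defined by a uniform polynomial inequality of the same kind as (V); see [BB, B].

Fefferman [F] solved Whitney's problem for all closed sets. His theorem is equivalent to a *variant* of the conjecture, with a modified bundle [BMP2]. The number of points in these general criteria can be taken of size $2^{\dim\mathcal P}$ [BM]; see also [S]. These results do not decide the conjecture stated above, and I know of no earlier resolution of it.

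### 1.3 New results

Put
$$N_0=\dim\mathcal P_{d-1}=\binom{n+d-1}{n},\qquad W=\{Q\in\mathcal P_{d-1}:Q(0)=0\}.$$
A homogeneous polynomial $h$ of degree $d$ *osculates $X$ at $a$* if the following holds. For every $\varepsilon>0$ there is a neighbourhood $U$ of $a$ such that, for each $b\in X\cap U$, some $Q\in W$ satisfies
$$|Q|\le\varepsilon,\qquad |(h-Q)(x-b)|\le\varepsilon|x-b|^d\quad(x\in X\cap U).\tag{2}$$

**Theorem A (sharp form of Izumi's theorem).**

1. *For $N\ge N_0$, the space $E_{1,a}$ is full if and only if no nonzero form of degree $d$ osculates $X$ at $a$.*
2. *This condition follows from (V). It is strictly weaker than (V) whenever $(n,d)\ne(1,1)$.*
3. *For $n\ge2$ the number $N_0$ is optimal. There is a compact $X$ satisfying (V) at $0$ such that $\tau^d_{N,0}(X)$ is not full for any $N<N_0$.*

Let $\operatorname{Reg}^dX$ be the set of points of $X$ near which $b\mapsto\dim T_b^d(X)$ is constant.

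**Theorem B (constant rank suffices).** *Let $X$ be any closed set and let $N\ge1$.*

1. *$\operatorname{Reg}^dX$ is open and dense in $X$. It is also the set of points near which $\dim\tau^d_{N,b}(X)$ is constant. Over it, $\tau_N^d(X)=T^d(X)$.*
2. *If $f$ satisfies $(*_N^d)$, then $f$ has a $C^d$ extension near each point of $\operatorname{Reg}^dX$.*

*In particular, if $\operatorname{Reg}^dX=X$, the conjecture holds for $X$ with $N=1$, that is, with two points.*

The proof produces the Whitney field of an extension by linear algebra. The only extension theorem it uses is Whitney's classical one.

**Corollary.** *Let $X=\bigcup_{i=1}^m\varphi_i(X)$ be compact, where each $\varphi_i$ is a contraction on $X$ and a $C^d$ local diffeomorphism near $X$. Then the conjecture holds for $X$ with $N=1$.*

This covers all self-affine sets with invertible generators. No conformality, separation or general-position hypothesis is needed.

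Below, a *$C^1$ hypersurface* is an embedded $C^1$ submanifold of codimension one.

**Theorem C (everywhere full bundles).** *The following are equivalent:*

1. *$\tau_N^d(X)$ is full at every point, for some $d,N\ge1$;*
2. *$\tau_N^d(X)$ is full at every point, for all $d,N\ge1$;*
3. *no nonempty relatively open subset of $X$ lies in a $C^1$ hypersurface.*

*For an arbitrary closed $X$, all the bundles $\tau_1^d(X)$ are full outside a countable union of $C^1$ hypersurfaces.*

**Theorem D (the conjecture is false).**

1. *Let $e\ge2$ be an integer and let $0<\gamma\le1$. There are a real algebraic curve $X\subset\mathbb R^3$ and a semialgebraic $f$ that satisfies $(*_N^d)$ for all $N$ and all $d\le e$, but has no $C^{1,\gamma}$ extension near $0$. The same holds in $\mathbb R^2$ with $C^{2,\gamma}$ in place of $C^{1,\gamma}$.*
2. *There are a countable compact $X\subset\mathbb R^2$ and an $f$ that satisfies $(*_N^d)$ for all $N$ and all $d$, but has no $C^{1,\gamma}$ extension for any $\gamma>0$. The same holds in $\mathbb R$ with $C^{2,\gamma}$.*
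3. *The conjecture holds for all closed subsets of $\mathbb R^n$ if and only if $d=1$ or $(n,d)=(1,2)$.*

An explicit counterexample for $d=2$ is
$$X=\{(t,y,z):\ y(y-t^3)=z(z-t^6)=0\},\qquad f=yz/t,\quad f(0)=0.$$

Thus some loss of derivatives in the subanalytic theorem of [BMP1] is unavoidable, and so is the change of bundle in [BMP2]. Izumi suggested that a criterion of higher order might be needed in general; part 2 shows that no order suffices. In all our examples $\operatorname{Reg}^dX\supset X\setminus\{0\}$, so a single exceptional point can destroy the conclusion of Theorem B.

## 2. Preliminaries

For $P=\sum c_\alpha(x-b)^\alpha$, $\xi\in\mathcal P^*$ and $r>0$, put
$$\|P\|_{b,r}=\sum_\alpha|c_\alpha|r^{|\alpha|-d},\qquad \|\xi\|_{b,r}=\max_\alpha r^{d-|\alpha|}\bigl|\xi((x-b)^\alpha)\bigr|.$$
These norms are dual. The first is the $\ell^1$ coefficient norm of $r^{-d}P(b+rx)$, and it is nonincreasing in $r$. We use the second also for $r=0$, with $0^0=1$. Condition (1) then says that $\|\xi_i\|_{a_i,|a_i-a_0|}\le C$.

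In [I], condition (1) is imposed with $C=1$ and also for $i=0$. This gives the same bundles. Indeed, the condition for $i=0$ concerns only $|\alpha|=d$. For such $\alpha$, (1) bounds $\xi_i((x-a_0)^\alpha)$ for $i\ge1$, and convergence of the sums then bounds it for $i=0$. The constant is removed by scaling.

Call a bundle *stable* if it contains the limits of its $N$-sequences. Then $\tau_N^d(X)$ is the smallest stable bundle containing all $\delta_a$, and $\nabla_N^df$ has the analogous description. A sequence with fewer points can be padded with zero functionals. In particular, a stable bundle is closed, so its fibre dimension is upper semicontinuous.

We use **Whitney's extension theorem** [W1] in the following form. Let $U$ be open, and let $P_b\in\mathcal P$ be given for $b\in X\cap U$. Suppose that $\|P_b-P_c\|_{c,|b-c|}\to0$ whenever $b\neq c$ tend to a common point of $X\cap U$. Then some $F\in C^d(U)$ has $J_bF=P_b$ for all $b\in X\cap U$.

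The first lemma is a uniform version of [BMP1, Lemma 4.8].

**Lemma 1.** *Consider an $N$-sequence at $a$ with limit $\xi$. Let $F_k$ be $C^d$ functions on a fixed ball about $a$, with $J_aF_k=P$ for all $k$. Suppose their derivatives of order $d$ have a common modulus of continuity $\omega$. Then $\sum_i\xi_i(J_{a_i}F_k)\to\xi(P)$.*

*Proof.* The sum equals
$$\Bigl(\sum_i\xi_i\Bigr)(J_{a_0}F_k)+\sum_{i:\,a_i\ne a_0}\xi_i(J_{a_i}F_k-J_{a_0}F_k).$$
By Taylor's formula, $J_{a_0}F_k\to P$ and $\|J_{a_i}F_k-J_{a_0}F_k\|_{a_i,r}\le C\omega(r)$ for $r=|a_i-a_0|$. Now use (1). ∎

It follows that $T^d(X)$ is stable, so $\tau_N^d(X)\subset T^d(X)$.

**Lemma 2.** *The criterion $(*_N^d)$ holds if and only if there are linear maps $L_a:\tau^d_{N,a}(X)\to\mathbb R$ such that $L_a\delta_a=f(a)$ and*
$$\sum_iL_{a_i}\xi_i\to L_a\xi\tag{3}$$
*for every $a\in X$ and every $N$-sequence in $\tau_N^d(X)$ at $a$ with limit $\xi$.*

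*Proof.* Suppose $\nabla_N^df$ is the graph of $L$, and put $\lambda_k=\sum L_{a_i}\xi_i$. If $|\lambda_k|\to\infty$ along a subsequence, division by $\lambda_k$ shows that $(0,1)$ lies in the fibre of $\nabla_N^df$ at $a$. This is impossible, so $(\lambda_k)$ is bounded. Each cluster value $\lambda$ has $(\xi,\lambda)$ in that fibre, which gives (3).

Conversely, (3) makes the graph of $L$ stable, so this graph contains $\nabla_N^df$. Then (3) also shows that the projection of $\nabla_N^df$ to $\mathcal P^*$ is stable. This projection is therefore all of $\tau_N^d(X)$. ∎

If $f=F|_X$ with $F\in C^d$, Lemma 1 gives (3) for $L_a\xi=\xi(J_aF)$. This is the necessity of the criterion.

For the next lemma, compare [It].

**Lemma 3.** *Each annihilator $E_{j,a}^\perp$ is an ideal for the product $(P,Q)\mapsto J_a(PQ)$. In particular, so is $\tau^d_{N,a}(X)^\perp$.*

*Proof.* For a polynomial $Q$ and $\xi\in E_{j,b}$, put $\xi^Q(P)=\xi(J_b(QP))$. It suffices to show that $\xi^Q\in E_{j,b}$. This is clear for $j=0$.

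Assume it for $j$, and take an $N$-sequence $(\xi_i)$ in $E_j$ with limit $\xi$. For $0\le r\le1$ we have $\|\xi_i^Q\|_{a_i,r}\le C\|\xi_i\|_{a_i,r}$, since multiplication by $Q$ does not lower the order of vanishing at $a_i$. Lemma 1, applied to the functions $QP$, gives $\sum\xi_i^Q\to\xi^Q$. Hence $\xi^Q\in E_{j+1,a}$, and the claim for $j+1$ follows by linearity. ∎

Throughout, $\chi$ is a smooth function equal to $1$ for $|x|\le1/4$ and to $0$ for $|x|\ge1/2$. Put
$$R_j=4^{-j},\qquad p_j=(R_j,0,\dots,0),\qquad \chi_j(x)=\chi((x-p_j)/R_j).$$
The $\chi_j$ have disjoint supports, none of which contains $0$.

## 3. Proof of Theorem A

**Part 1.** A nonzero ideal of jets at $a$ contains $h(x-a)$ for some nonzero form $h$ of degree $d$: multiply any nonzero element by a suitable monomial in $x-a$. By Lemma 3, it therefore suffices to prove that
$$h(x-a)\in E_{1,a}^\perp\iff h\text{ osculates }X\text{ at }a.$$

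Suppose $h$ osculates. Let $\sigma_k=\sum c_i\delta_{a_i}\to\xi$ be the sums of an $N$-sequence in $E_0$ at $a$, so that $|c_i||a_i-a_0|^d\le C$. Given $\varepsilon$ and large $k$, choose $Q$ as in (2) with $b=a_0$. Then
$$|\sigma_k((h-Q)(x-b))|\le NC\varepsilon,\qquad|\sigma_k(Q(x-b))|\le C'\varepsilon .$$
Letting $k\to\infty$ and then $\varepsilon\to0$ gives $\xi(h(x-a))=0$.

Suppose $h$ does not osculate. Then there are $\varepsilon>0$ and points $b=b_k\in X\cap B(a,1/k)$ for which the compact convex sets
$$\{Q\in W:\ |Q|\le\varepsilon,\ |(h-Q)(x-b)|\le\varepsilon|x-b|^d\},\qquad x\in X\cap B(a,1/k),\ x\ne b,$$
have empty intersection. Since $\dim W=N_0-1$, Helly's theorem gives points $x_1,\dots,x_{N_0}$, possibly repeated, whose sets already have empty intersection.

Give $W\times\mathbb R^{N_0}$ the norm $\max\bigl(|Q|,\max_i|u_i|/|x_i-b|^d\bigr)$. The vector $(0,(h(x_i-b))_i)$ has distance at least $\varepsilon$ from the subspace $\{(Q,(Q(x_i-b))_i):Q\in W\}$. By duality there are numbers $c_i$ such that
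$$\sum|c_i||x_i-b|^d\le1,\qquad\Bigl|\sum c_iQ(x_i-b)\Bigr|\le|Q|\ \ (Q\in W),\qquad\sum c_ih(x_i-b)\ge\varepsilon.$$

Put $\sigma_k=\sum c_i(\delta_{x_i}-\delta_b)$. The first two inequalities give $|\sigma_k((x-b)^\alpha)|\le1$ for all $|\alpha|\le d$, so a subsequence converges to some $\xi$. The first inequality also gives (1), with $a_0=b$. Hence $\xi\in E_{1,a}$, and $\xi(h(x-a))\ge\varepsilon$.

**Part 2.** Under (V), the Vandermonde matrices of the $S_k$ have bounded inverses. So $|P|\le C\max_{S_k}|P|$ for all $P\in\mathcal P$. If $h$ osculates, apply this to $P(y)=r_k^{-d}(h-Q)(r_ky)$, where $Q$ is given by (2) for $b=b_k$. We get $|h|\le|P|\le C\varepsilon$ for every $\varepsilon$. Thus $h=0$.

For strictness, take $X=\{0\}\cup\{2^{-j^2}v_j\}$, where the $v_j$ are unit vectors and every unit vector is a cluster point of $(v_j)$. Suppose (2) holds with $a=b=0$. If $Q\ne0$, its lowest homogeneous part must vanish on the unit sphere, which is absurd. So $Q=0$, and $|h|\le\varepsilon$ on the sphere. Hence no nonzero form osculates $X$ at $0$.

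On the other hand, among any three points of $X$ tending to $0$, the two nearest to $0$ have distance $o(\text{diameter})$. If $\dim\mathcal P\ge3$, two rows of the Vandermonde matrix in (V) therefore have difference tending to zero. So (V) fails.

**Part 3.** Choose a set $S$ of $\dim\mathcal P$ points in the unit ball, with $0\in S$. Require that $S$ be unisolvent for $\mathcal P_d$ and that each $N_0$-point subset be unisolvent for $\mathcal P_{d-1}$. A generic set, translated and scaled, has these properties. Put
$$r_j=R_j^{d+1},\qquad X=\{0\}\cup\bigcup_{j\ge1}(p_j+r_jS).$$
Then (V) holds at $0$.

Let $N<N_0$. Define a bundle by $B_b=\mathbb R\delta_b$ for $b\ne0$ and $B_0=\{\xi:\xi(x_n^d)=0\}$. It suffices to show that $B$ is stable. This is trivial at isolated points, so take an $N$-sequence in $B$ at $0$, with limit $\xi$.

Fix $k$. The set $\{a_0,\dots,a_N\}$ meets each cluster $p_j+r_jS$ in at most $N_0$ points. For each cluster that it meets, choose $q_j\in\mathcal P_{d-1}$ equal to $y_n^d$ at the corresponding points of $S$. The $q_j$ can be taken from a fixed finite list. Summing over these clusters, put
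$$F_k(x)=x_n^d-\sum_j\chi_j(x)\,r_j^d\,q_j((x-p_j)/r_j).$$

Since $n\ge2$, the last coordinate of $p_j$ is zero. Hence $F_k(a_i)=0$ for all $i$. Also $J_0F_k=x_n^d$. It follows that $\xi_i(J_{a_i}F_k)=0$ for every $i$.

The polynomial $r_j^dq_j((x-p_j)/r_j)$ has coefficients $O(r_j)$. So the $j$th summand has $C^{d+1}$ norm $O(r_jR_j^{-d-1})=O(1)$. Lemma 1 applies and gives $\xi(x_n^d)=0$. ∎

## 4. Proof of Theorem B

Write $\tau_b=\tau^d_{N,b}(X)$ and $I_b=\tau_b^\perp$. Let $O$ be the open subset of $X$ on which $\dim\tau_b$ is locally constant. It is dense: in any nonempty open subset of $X$, the points where this upper semicontinuous integer function is minimal form a nonempty open set. Since $\tau$ is closed, $\tau_b$ and $I_b$ depend continuously on $b\in O$.

Let $L$ be as in Lemma 2, and put
$$\Gamma_b=\{P\in\mathcal P:\ \xi(P)=L_b\xi\text{ for all }\xi\in\tau_b\}.$$
This is a coset of $I_b$. For $L=0$ it is $I_b$ itself.

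### Step 1. Moving jets between nearby points

**Lemma 4.** *Let $b_k\ne c_k$ tend to $a\in O$, and put $r_k=|b_k-c_k|$. For every bounded sequence $P_k\in\Gamma_{b_k}$ there are $Q_k\in\Gamma_{c_k}$ with $\|P_k-Q_k\|_{c_k,r_k}\to0$.*

*Proof.* By duality, the distance from $P_k$ to $\Gamma_{c_k}$ in this norm equals $\eta_k(P_k)-L_{c_k}\eta_k$ for some $\eta_k\in\tau_{c_k}$ with $\|\eta_k\|_{c_k,r_k}\le1$. Let $\theta_k$ be the orthogonal projection of $\eta_k$ onto $\tau_{b_k}$, and put $\zeta_k=\eta_k-\theta_k$.

We claim that $\zeta_k\to0$. Otherwise, along a subsequence, $|\zeta_k|\ge\varepsilon>0$ and $\zeta_k/|\zeta_k|$ converges to a unit vector $\zeta$. The functionals $-\theta_k/|\zeta_k|$ at $a_0=b_k$ and $\eta_k/|\zeta_k|$ at $a_1=c_k$ form a $1$-sequence. So $\zeta\in\tau_a$. But $\zeta_k$ is orthogonal to $\tau_{b_k}$, and $\tau_{b_k}\to\tau_a$. So $\zeta$ is also orthogonal to $\tau_a$, a contradiction.

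Thus $(-\theta_k,\eta_k)$ is a $1$-sequence with limit $0$. By (3), $L_{c_k}\eta_k-L_{b_k}\theta_k\to0$. Since $\theta_k(P_k)=L_{b_k}\theta_k$, we obtain
$$\eta_k(P_k)-L_{c_k}\eta_k=\zeta_k(P_k)+L_{b_k}\theta_k-L_{c_k}\eta_k\to0.\qquad∎$$

### Step 2. Limits of initial forms

The *initial form at $b$* of $P\ne0$ is the lowest nonzero homogeneous part of $P(b+x)$. Let $\mathrm{gr}_b$ be the span of the initial forms at $b$ of the elements of $I_b$. This space is graded, and its nonzero homogeneous elements are exactly those initial forms. By Lemma 3, it is an ideal of the ring $\mathcal R=\mathbb R[x]/(x)^{d+1}$, which we identify with $\mathcal P$.

Choose a basis of $I_b$ adapted to the order of vanishing at $b$. Its initial forms are a basis of $\mathrm{gr}_b$. Hence $\dim\mathrm{gr}_b=\dim I_b$, and for fixed $b$,
$$\{P(b+rx):P\in I_b\}\longrightarrow\mathrm{gr}_b\quad\text{as }r\to0.\tag{4}$$

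In a general continuous family of ideals, the initial forms can jump. Here they cannot.

**Lemma 5.** *Let $b_k\to a\in O$. Let $h_k\in\mathrm{gr}_{b_k}$ be homogeneous of degree $j$, with $h_k\to h$. Then $h\in\mathrm{gr}_a$.*

*Proof.* We may assume that $r_k=|a-b_k|>0$ and that $v_k=(a-b_k)/r_k$ converges to a unit vector $v$. Put $\ell(x)=v\cdot x$. By Lemma 3, the bounded sequence
$$P_k(x)=h_k(x-b_k)\,\ell(x-b_k)^{d-j}$$
satisfies $P_k\in I_{b_k}$.

Apply Lemma 4 with $L=0$ and $c_k=a$. It gives $Q_k\in I_a$ with $\|P_k-Q_k\|_{a,r_k}\to0$. Since $r_k^{-d}P_k(a+r_kx)=(h_k\ell^{d-j})(x+v_k)$, it follows that
$$r_k^{-d}Q_k(a+r_kx)\longrightarrow h(x+v)\,(1+\ell(x))^{d-j}.$$
By (4), this limit lies in $\mathrm{gr}_a$. Since $1+\ell$ is a unit of $\mathcal R$, we get $h(x+v)\in\mathrm{gr}_a$. Its homogeneous part of degree $j$ is $h$, so $h\in\mathrm{gr}_a$. ∎

### Step 3. A common complement

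Monomial complements go back to Hironaka's division theorem. Translation- and dilation-invariant complements were used for Whitney's problem in [CFIK].

Fix $a\in O$. Let $V\subset\mathcal P$ be spanned by the monomials that are not the lexicographically leading monomial of any homogeneous element of $\mathrm{gr}_a$. Then $\mathcal P=V\oplus\mathrm{gr}_a$. Since $\mathrm{gr}_a$ is an ideal, every divisor of a monomial in $V$ lies in $V$. So $V$ is graded and translation invariant.

By Lemma 5,
$$V\cap\mathrm{gr}_b=0\quad\text{for all }b\in X\text{ near }a.\tag{5}$$
Indeed, otherwise homogeneous unit vectors of $V\cap\mathrm{gr}_{b_k}$ would accumulate at a nonzero element of $V\cap\mathrm{gr}_a$.

The initial form at $b$ of an element of $V$ lies in $V$. So (5) gives $V\cap I_b=0$, and counting dimensions gives $\mathcal P=V\oplus I_b$. Let $\pi_b$ be the projection onto $V$ along $I_b$. It is continuous in $b$. Choose a ball $U$ about $a$ such that $X\cap U\subset O$, (5) holds on $X\cap U$, and $\pi_b$ is bounded there.

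The map $\pi_b$ does not lower the order of vanishing at $b$. For if $\pi_bP$ had lower order than $P$, then $\pi_bP\in V$ and $\pi_bP-P\in I_b$ would have the same initial form, contrary to (5). Thus $\pi_b((x-b)^\alpha)$ is a combination, with bounded coefficients, of the $(x-b)^\beta$ with $|\beta|\ge|\alpha|$. Therefore
$$\|\pi_bP\|_{b,r}\le C\|P\|_{b,r}\qquad(b\in X\cap U,\ 0<r\le1).\tag{6}$$

### Step 4. The Whitney field

For $b\in X\cap U$, let $P_b$ be the unique element of $V\cap\Gamma_b$.

This field is continuous. To see this, let $\Pi_b$ be the orthogonal projection of $\mathcal P^*$ onto $\tau_b$. The element $L_b\circ\Pi_b$ of $\mathcal P^{**}=\mathcal P$ lies in $\Gamma_b$, and it is continuous in $b$ by (3). Its image under $\pi_b$ is $P_b$.

Let $b_k\ne c_k$ tend to a common point of $X\cap U$, and put $r_k=|b_k-c_k|$. Lemma 4 gives $Q_k\in\Gamma_{c_k}$ with $\|P_{b_k}-Q_k\|_{c_k,r_k}\to0$. Since $P_{b_k}\in V$,
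$$P_{b_k}-P_{c_k}=\pi_{c_k}(P_{b_k}-Q_k).$$
By (6), $\|P_{b_k}-P_{c_k}\|_{c_k,r_k}\to0$.

Whitney's theorem now gives $F\in C^d(U)$ with $J_bF=P_b$ on $X\cap U$. In particular, $F(b)=\delta_b(P_b)=L_b\delta_b=f(b)$. So $f$ extends near every point of $O$.

### Step 5. Identifying $O$

Let $a\in O$ and $P\in I_a$. Apply Step 4 to $f=P|_X$, with $L_b\xi=\xi(P)$. Here $P_a=\pi_aP=0$. So $P-F$ vanishes on $X\cap U$ and has jet $P$ at $a$. This proves $T_a^d(X)\subset\tau_a$. Hence $\tau=T^d(X)$ over $O$, and $O\subset\operatorname{Reg}^dX$.

Conversely, suppose $\dim T_b^d(X)=m$ on an open subset of $X$. Then $\dim\tau_b\le m$ there, with equality on a dense subset. Upper semicontinuity gives equality throughout. Thus $O=\operatorname{Reg}^dX$.

Finally, if $O=X$, a partition of unity joins the local extensions. ∎

### Proof of the Corollary

If $F$ vanishes on $X$, then so does $F\circ\varphi_i$. Composition with a $C^d$ local diffeomorphism is an isomorphism of jet spaces. Hence
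$$\dim T^d_{\varphi_i(a)}(X)\ge\dim T_a^d(X).$$
The set $M$ on which this dimension is maximal is nonempty and closed, and $\varphi_i(M)\subset M$. So $M$ meets every piece $\varphi_{i_1}\circ\dots\circ\varphi_{i_k}(X)$. For each $k$ these pieces cover $X$, and their diameters tend to zero. Hence $M=X$, and Theorem B applies. ∎

## 5. Proof of Theorem C

**(3) implies (2).** By the implicit function theorem, a $C^1$ function vanishing on $X$ has zero gradient on $X$. By induction, a $C^d$ function vanishing on $X$ has all derivatives up to order $d$ equal to zero on $X$. So $T^d(X)$ is full everywhere, and in particular has constant rank. Theorem B gives $\tau_N^d(X)=T^d(X)$.

**(2) implies (1)** trivially.

**(1) implies (3).** Suppose (3) fails. Then there are a ball $U$ meeting $X$ and a function $g\in C^1(U)$ with $g|_{X\cap U}=0$ and nowhere vanishing gradient. Put $\ell_b(x)=\nabla g(b)\cdot(x-b)$.

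Let $b\neq c$ in $X$ tend to $a\in X\cap U$, and put $r=|b-c|$. Since $g(b)=g(c)=0$, we have $\ell_b(c)=o(r)$. So $r^{-1}\ell_b(c+rx)$ and $r^{-1}\ell_c(c+rx)$ both tend to $\nabla g(a)\cdot x$. Taking $d$th powers gives $\|\ell_b^d-\ell_c^d\|_{c,r}\to0$.

By Whitney's theorem, some $F\in C^d(U)$ has $J_bF=\ell_b^d$ on $X\cap U$. This function vanishes on $X\cap U$ and has nonzero jets there. So $T^d(X)$ is not full there, and neither is $\tau_N^d(X)$.

**The last assertion.** Let $K$ be the set of points having no neighbourhood in $X$ that is covered by countably many $C^1$ hypersurfaces. Then $K$ is closed. By the Lindelöf property, $X\setminus K$ is covered by countably many $C^1$ hypersurfaces.

If $U$ is open and $K\cap U$ lies in a $C^1$ hypersurface, then $X\cap U$ is countably covered, so $K\cap U$ is empty. Thus $K$ satisfies (3). For $a\in K$ we conclude that $\tau^d_{1,a}(X)\supset\tau^d_{1,a}(K)=\mathcal P^*$. ∎

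**Example.** Let $d\ge2$, and let $X$ be a closed $C^1$ hypersurface that is nowhere $C^2$. A $C^2$ function vanishing on $X$ has zero gradient on $X$. So a $C^d$ function $F$ vanishing on $X$ has all derivatives of order less than $d$ equal to zero there. Differentiating those of order $d-1$ along $X$ shows that $J_bF\in\mathbb R\ell_b^d$, and the proof above shows that $\ell_b^d$ occurs. Hence $T^d(X)$ has constant rank $\dim\mathcal P-1$. Theorem B applies, although no fibre is full and $X$ is not a $C^d$ manifold.

## 6. Proof of Theorem D

Condition (1) measures all distances from the single point $a_0$. It therefore cannot use difference quotients in two very tight clusters at once. The next lemma makes this precise.

**Lemma 6.** *Let $X=Y\cup Z$, with $Y,Z$ closed and $Y\cap Z=\{0\}$. Put $s(b)=\operatorname{dist}(b,Y)+\operatorname{dist}(b,Z)$. Let $G\in C^d(\mathbb R^n)$ have $J_0G=0$. Suppose that for each $b\in X\setminus\{0\}$ some $C^d$ function $g_b$ agrees with $G$ on $X$ near $b$, and that*
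$$\|J_bg_b\|_{b,s(b)}\to0\quad\text{as }b\to0.\tag{7}$$
*Then the function $f$ equal to $0$ on $Y$ and to $G$ on $Z$ satisfies $(*_N^d)$ for every $N$.*

*Proof.* Put $L_b\xi=0$ for $b\in Y$ and $L_b\xi=\xi(J_bG)$ for $b\in Z$. The two definitions agree at $0$. By Lemma 2 it suffices to check (3). Away from $0$, it follows from Lemma 1.

Take an $N$-sequence in $\tau_N^d(X)$ at $0$. Splitting it into two subsequences, we may assume that $a_0$ always lies in the same set $A\in\{Y,Z\}$. Put $F=0$ if $A=Y$, and $F=G$ if $A=Z$. By Lemma 1, $\sum\xi_i(J_{a_i}F)\to0$.

If $a_i\in A$, then $L_{a_i}\xi_i=\xi_i(J_{a_i}F)$. If $b=a_i\notin A$, then $|b-a_0|\ge s(b)$. Since $\xi_i\in T_b^d(X)$, condition (1) gives
$$|L_b\xi_i-\xi_i(J_bF)|=|\xi_i(J_bG)|=|\xi_i(J_bg_b)|\le C\|J_bg_b\|_{b,|b-a_0|}\le C\|J_bg_b\|_{b,s(b)}.$$
This tends to zero by (7). Hence $\sum L_{a_i}\xi_i\to0$, which is (3). ∎

### Part 1. Algebraic curves

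Choose an integer $p>e/\gamma$ and put $q=pe$. Let $d\le e$.

**In $\mathbb R^3$**, with coordinates $(t,y,z)$, take
$$Y=\{y=0,\ z(z-t^q)=0\},\qquad Z=\{y=t^p,\ z(z-t^q)=0\},\qquad G=t^ez.$$
The locally Lipschitz functions $y$ and $y-t^p$ each vanish on one of these sets and have modulus $|t|^p$ on the other. So $s(b)\ge c|t|^p$ for $b=(t,y,z)\in X$ near $0$.

The four branches of $X$ are disjoint away from $0$. On each branch, $G$ equals a polynomial in $t$ alone that is divisible by $t^{e+q}$. Take this polynomial as $g_b$. Then
$$\|J_bg_b\|_{b,s(b)}\le C\sum_{j=0}^d|t|^{e+q-j-p(d-j)}\le C'|t|^e.\tag{8}$$
Also $J_0G=0$. So Lemma 6 applies.

Let $F$ be a $C^1$ extension of $f$, and let $t>0$ be small. The mean value theorem gives $z_1,z_2\in(0,t^q)$ with
$$\partial_zF(t,0,z_1)=0,\qquad\partial_zF(t,t^p,z_2)=t^e.$$
These two points are at most $2t^p$ apart. Since $e<p\gamma$, the function $F$ is not $C^{1,\gamma}$ near $0$. The choice $e=2$, $\gamma=1$, $p=3$ gives the example in the introduction.

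**In $\mathbb R^2$**, choose $p$ even and take
$$Y=\{y(y+t^q)=0\},\qquad Z=\{(y-t^p)(y-t^p-t^q)=0\},\qquad G=t^ey(y-t^p).$$
Since $Y\subset\{y\le0\}$ and $Z\subset\{y\ge t^p\}$, we again have $Y\cap Z=\{0\}$ and $s(b)\ge c|t|^p$ near $0$. On each branch, $G$ is again a polynomial in $t$ divisible by $t^{e+q}$. So (8) holds and Lemma 6 applies.

Let $F$ be a $C^2$ extension. For fixed small $t>0$, the function $F(t,\cdot)$ vanishes at $-t^q,\,0,\,t^p$. The function $(F-G)(t,\cdot)$ vanishes at $0,\,t^p,\,t^p+t^q$. By Rolle's theorem, $\partial_y^2F$ takes the values $0$ and $2t^e$ at points at most $3t^p$ apart. So $F$ is not $C^{2,\gamma}$ near $0$.

### Part 2. Countable sets

For $j\ge2$ put $m_j=R_j^{\,j}$, $r_j=m_j^{\,j}$ and $\varepsilon_j=r_j^{\,j}$. We use the cutoffs $\chi_j$ in the single variable $t$.

In $\mathbb R^2$, take
$$Y=\{0\}\cup\bigcup_j\{R_j\}\times\{0,\varepsilon_j\},\qquad Z=\{0\}\cup\bigcup_j\{R_j+r_j\}\times\{0,\varepsilon_j\},$$
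$$G(t,y)=\sum_jm_j\chi_j(t)\,y.$$

In $\mathbb R$, take
$$Y=\{0\}\cup\bigcup_j\{R_j-\varepsilon_j,\ R_j\},\qquad Z=\{0\}\cup\bigcup_j\{R_j+r_j,\ R_j+r_j+\varepsilon_j\},$$
$$G(t)=\sum_jm_j\chi_j(t)(t-R_j)(t-R_j-r_j).$$

In both cases $G$ is $C^\infty$ and flat at $0$, because $m_j$ decays faster than every power of $R_j$. A point $b$ of the $j$th cluster is isolated, and it satisfies $s(b)\ge r_j$ and $|G(b)|\le\varepsilon_j$. Take $g_b$ to be the constant $G(b)$. The quantity in (7) is then at most $\varepsilon_jr_j^{-d}$, which tends to zero for every $d$. So $f$ satisfies $(*_N^d)$ for all $d$ and $N$.

Now argue as in Part 1. In the plane, for any $C^1$ extension $F$, the derivative $\partial_yF$ takes the values $0$ and $m_j$ at points at most $2r_j$ apart. On the line, for any $C^2$ extension, $F''$ takes the values $0$ and $2m_j$ at points at most $3r_j$ apart. For every $\gamma>0$ we have $m_j/r_j^\gamma\to\infty$. This proves Part 2.

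### Part 3. The classification

The hypotheses of Lemma 6 persist when $X$ is replaced by $X\times\{0\}$ in a larger space. So Part 2 disproves the conjecture for $n\ge2$, $d\ge2$, and for $n=1$, $d\ge3$. The case $d=1$ is Glaeser's theorem [G].

It remains to treat $(n,d)=(1,2)$, where we take $N=2$. Let $a_1<a_0<a_2$ be points of $X$ tending to $a$. Their second divided difference is a functional $\sum c_i\delta_{a_i}$ with $|c_i|\le|a_i-a_0|^{-2}$ for $i=1,2$. On $\mathcal P_2$ it is always the same functional, namely the coefficient of $x^2$. So we have a $2$-sequence.

If $f$ satisfies $(*_2^2)$, then by (3) its second divided differences have a limit as the three nodes tend to any accumulation point of $X$. By Whitney's one-dimensional theorem [W2], this implies that $f$ has a $C^2$ extension. ∎
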